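# RANKS OF ABELIAN VARIETIES IN FAMILIES OF QUADRATIC TWISTS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Rubin and Silverberg characterized bounded rank among the quadratic twists of an elliptic curve over $\mathbf Q$ by the convergence of certain series. We extend their criterion to abelian varieties over number fields, allow larger weights, and refine it to an asymptotic formula.

## 1. Introduction

Building on work of Gouvêa and Mazur [3], Rubin and Silverberg [11] attached three series $S_E(j,k)$, $R_E(j,k)$, $Q_E(j,k)$ to an elliptic curve $E$ over $\mathbf Q$. They proved that, for $k\ge1$, each converges exactly when all quadratic twists of $E$ have rank less than $2j$. We prove such a criterion for every abelian variety over every number field, in a form that is stronger even in their case. The main ingredient is a relation among points on different twists, which prevents too many twists from having small points.

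Fix a number field $K$ with absolute Galois group $G_K$, an abelian variety $A$ over $K$ of dimension $g\geq 1$, and the canonical height $\hat h$ of a symmetric ample divisor on $A$. A *character* will mean a continuous homomorphism $\chi:G_K\to\{\pm1\}$. The Mordell–Weil group of the twist of $A$ by $\chi$ is
$$A_\chi=\{P\in A(\bar K):\sigma P=\chi(\sigma)P\text{ for all }\sigma\in G_K\}.$$
Let $r_\chi$ be its rank, and let $N(\chi)$ be the norm of the relative discriminant of the field cut out by $\chi$.

Let $\Psi$ be the set of $K$-points of the Kummer variety $A/\{\pm1\}$ outside the image of $A[2]$. Each $x\in\Psi$ is a pair $\{P,-P\}\subset A_\chi$ for a unique $\chi$, and we put $N(x)=N(\chi)$. Fix $h:\Psi\to[1,\infty)$ with $h(x)=\hat h(P)+O(1)$, for instance a suitably normalized Weil height. For real $k,m$ and $j>0$ put
$$L(y)=\max\{1,\log y\},\qquad w(y)=w_{k,m}(y)=\frac{L(y)^m}{y^k},\qquad S_A(j,k,m)=\sum_{x\in\Psi}\frac{w(N(x))}{h(x)^j}.$$
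Call $(k,m)$ *$j$-admissible* if $k>1$, or if $k=1$ and $m<j-2^{-j}$. Let $j_0=0.6411\ldots$ be the solution of $j=2^{-j}$.

**Theorem 1.** *For each $j>0$, these conditions are equivalent:*

(a) *$r_\chi<2j$ for all $\chi$,*

(b) *$S_A(j,k,m)$ converges for at least one real pair $(k,m)$,*

(c) *$S_A(j,k,m)$ converges for all $j$-admissible $(k,m)$.*

*If $j\notin(1/2,j_0]$, and in particular if $2j\in\mathbf Z$, they are also equivalent to:*

(d) *$S_A(j,k,0)$ converges for all $k\ge1$.*

For elliptic curves no value of $j$ is excluded, and all three series are available. Let $E$ be $y^2=f(x)$ with $f\in\mathcal O_K[x]$ a monic separable cubic. Then $\Psi=\{x\in K:f(x)\ne0\}$. We take $h(x)$ to be the larger of $1$ and the absolute logarithmic height of $x$. Let $\mathfrak v$ be the denominator ideal of $x$, and let $\mathfrak F(x)$ be the integral ideal $f(x)\mathfrak v^4$.

For an $\mathcal O_K$-lattice $\mathcal L\subset\mathcal O_K^2$ of finite index and a line $K\omega\subset K^2$, put
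$$H_{\mathcal L}(K\omega)=N\{\lambda\in K:\lambda\omega\in\mathcal L\}\prod_{\sigma:K\to\mathbf C}\|\sigma\omega\|,$$
where $N$ is the ideal norm. Identify $x$ with the line $K(x,1)$, and write $H$ for $H_{\mathcal O_K^2}$. If $\mathfrak t$ is an integral ideal with $\mathfrak t^2\mid\mathfrak F(x)$, let
$$\mathcal L(x,\mathfrak t)=\mathfrak v\cdot(x,1)+\mathfrak t^2\mathcal O_K^2.$$
For each lattice of this form choose a line minimizing $H_{\mathcal L}$. Call $(x,\mathfrak t)$ *minimal* if $x$ is the line chosen for $\mathcal L(x,\mathfrak t)$. Define
$$R_E(j,k,m)=\sum_{x\in\Psi}\ \sum_{\mathfrak t^2\mid\mathfrak F(x)}\frac{w(N\mathfrak F(x)/N\mathfrak t^2)}{h(x)^j},\qquad
Q_E(j,k,m)=\sum_{(x,\mathfrak t)\text{ minimal}}\frac{w(H(x)^4/N\mathfrak t^2)}{L(N\mathfrak t)^j}.$$
When $K=\mathbf Q$, the $\mathcal L(x,\mathfrak t)$ are the lattices of [11, Lemma 12], and minimizing $H_{\mathcal L}$ means choosing a shortest vector. So for $K=\mathbf Q$ and $m=0$ our three series agree with those of [11] up to bounded factors.

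**Theorem 2.** *Let $E$ be an elliptic curve over $K$, let $j>0$, and let $\Phi$ be any one of $S_E,R_E,Q_E$. These conditions are equivalent:*

(a) *$r_\chi<2j$ for all $\chi$,*

(b) *$\Phi(j,k,m)$ converges for at least one real pair $(k,m)$,*

(c) *$\Phi(j,k,m)$ converges for all $j$-admissible $(k,m)$,*

(d) *$\Phi(j,k,m)$ converges for all $k\ge1$ and $m\le1/2$.*

When the ranks are bounded, the twists of largest rank account for almost all of the weighted count of points. Let $\mathrm{Reg}_\chi$ be the determinant of the quadratic form $\hat h$ on $A_\chi$ modulo torsion, and let $\beta_r$ be the volume of the unit ball in $\mathbf R^r$.

**Theorem 3.** *Suppose $r=\sup_\chi r_\chi$ is finite and positive. Let $k\ge1$ and $\theta>0$ satisfy $(r-1)/2\le\theta<r/2$, with $\theta>j_0$ if $k=1$. Then, as $T\to\infty$,*
$$\sum_{\substack{x\in\Psi\\ h(x)\le T}}\frac1{N(x)^k}=c\,T^{r/2}+O(T^\theta),\qquad c=\frac{\beta_r}2\sum_{r_\chi=r}\frac{\#(A_\chi)_{\rm tors}}{N(\chi)^k\,\mathrm{Reg}_\chi^{1/2}},$$
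*and $0<c<\infty$.*

Theorems 1 and 3 are proved in §§2–4, and Theorem 2 in §5. The cases that remain open are described in §6.

**Example 4.** Let $A$ be the Jacobian of a curve of genus 2, so that $\Psi$ is the set of smooth $K$-points of a Kummer quartic surface. Then $\sum_{x\in\Psi}1/(N(x)h(x))$ diverges if and only if some quadratic twist of $A$ has rank at least 2.

The proof in [11] treats each twist separately, using the bound $\hat h(P)\gg\log N(\chi)$ for non-torsion $P\in A_\chi$ (see Silverman [13]). At $k=1$ that argument requires $m<j-1$. It therefore needs a twist of rank at least 2, which is not known to exist for general $A$, and it does not give Example 4. For elliptic curves, [11] takes such a twist from Mestre [9], and from his unpublished work when the $j$-invariant is $0$ or $1728$. Proposition 14 supplies one in all cases.

Lee and Murty [7] studied related series for hyperelliptic curves, and Holmes and Pannekoek [4] related points on Kummer varieties to ranks of twists. Small points on twists were counted by Le Boudec [6] and Petit [10]; see Diao [1] for the analogous problem for Pell's equation. The idea of comparing $2$-power descent data on twists indexed by a product of sets of primes is due to Smith [14], who applied it to Selmer groups.

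## 2. Relating $S_A(j,k,m)$ to minimal heights

Implied constants may depend on $K$, $A$, the heights and the fixed real parameters, but not on $\chi$ unless we say so. If $r_\chi>0$, let $h_\chi$ be the least height of a non-torsion point of $A_\chi$. Put
$$Z(\theta,k,m)=\sum_{r_\chi>0}\frac{w(N(\chi))}{h_\chi^{\theta}}.$$
Points of $A_\chi$ have degree at most 2 over $K$. By Northcott's theorem, $h_\chi\gg1$ and the union of all the groups $(A_\chi)_{\rm tors}$ is finite.

**Lemma 5.** *Let $q$ be a positive definite quadratic form on a lattice of rank $r\ge1$, with determinant $\Delta$ and least nonzero value $\mu$. With constants depending only on $r$ and $j$:*

(i) *$\sum_{\lambda\ne0}q(\lambda)^{-j}$ diverges if $r\ge2j$, and is $O(\mu^{-j})$ if $r<2j$;*

(ii) *$\Delta\gg\mu^r$, and for $T\ge\mu$,*
$$\#\{\lambda:0<q(\lambda)\le T\}=\beta_rT^{r/2}\Delta^{-1/2}+O\big((T/\mu)^{(r-1)/2}\big).$$

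*Proof.* In the coordinates of a reduced basis, $q(z)\gg\mu\|z\|^2$ on $\mathbf R^r$. This gives (i), since $\sum_{0\ne z\in\mathbf Z^r}\|z\|^{-2j}$ converges exactly when $r<2j$. It also shows that the convex body $q\le T$, of volume $\beta_rT^{r/2}\Delta^{-1/2}$, lies in a ball of radius $O(\sqrt{T/\mu})$. Hence $\Delta\gg\mu^r$. For $T\ge\mu$ the boundary of the body meets $O((T/\mu)^{(r-1)/2})$ unit lattice cubes, which gives the count. □

**Proposition 6.** *Let $j>0$ and let $k,m$ be real. If some $r_\chi\ge2j$, then $S_A(j,k,m)$ diverges. If all $r_\chi<2j$, then $S_A(j,k,m)\ll1+Z(j,k,m)$.*

*Proof.* Torsion points contribute finitely many terms, and $h(x)\asymp\hat h(P)$ for the other points. Group the terms according to $\chi$ and apply Lemma 5(i). □

## 3. Relating points on different twists

Embed $A$ in a projective space with origin $O=(1:0:\dots:0)$. Fix a finite set $\Sigma$ of places of $K$, including the infinite places and those above 2, such that the closure of $A$ over the ring of $\Sigma$-integers is an abelian scheme. Let $\mathfrak d(\chi)$ be the product of the primes outside $\Sigma$ at which $\chi$ ramifies. Then
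$$N\mathfrak d(\chi)\le N(\chi)\ll N\mathfrak d(\chi).\tag{1}$$
Only finitely many characters are unramified outside $\Sigma$, so the fibers of $\chi\mapsto\mathfrak d(\chi)$ have bounded size.

**Lemma 7.** *There are $c_1,c_2>0$ with the following property. Let $\mathfrak q$ be a squarefree ideal prime to $\Sigma$, and let $M/K$ be a finite extension with ramification indices at most 2 above $\mathfrak q$. If $V\in A(M)$ is not torsion and $2V$ reduces to $O$ at every prime above $\mathfrak q$, then*
$$\hat h(V)\ge c_1\log N\mathfrak q-c_2.$$

*Proof.* We may assume $\mathfrak q\ne(1)$. Then $2V=(1:z_1:z_2:\cdots)$, and some $z_i$ is nonzero. This $z_i$ has positive valuation at every prime $\mathfrak P$ of $M$ above $\mathfrak q$. By the product formula, its absolute logarithmic height is at least
$$\frac1{[M:\mathbf Q]}\sum_{\mathfrak P\mid\mathfrak q}\log N\mathfrak P\ \ge\ \frac{\log N\mathfrak q}{2[K:\mathbf Q]}.$$
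The height of $z_i$ is at most the projective height of $2V$, which is $O(\hat h(V)+1)$. □

**Corollary 8** (cf. [13]). *If $r_\chi>0$, then $h_\chi\gg L(N(\chi))$.*

*Proof.* At each prime above $\mathfrak d(\chi)$, an element of inertia sends $P\in A_\chi$ to $-P$, so $2P$ reduces to $O$. Use Lemma 7, (1), and $h_\chi\gg1$. □

Let $K'=K(A[2])$ and $\kappa=[K':K]$. The extension $K'/K$ is unramified outside $\Sigma$. Choose $\gamma_1,\dots,\gamma_t\in G_{K'}$ so that none of the finitely many quadratic extensions of $K'$ unramified outside $\Sigma$ is fixed by every $\gamma_b$.

Let $\mathfrak p\notin\Sigma$. For each prime of $K'$ above $\mathfrak p$, choose an element of an inertia group at that prime which moves the square root of a uniformizer of $\mathfrak p$. List these elements as $\tau_{\mathfrak p,1},\dots,\tau_{\mathfrak p,\kappa}$, with repetitions if necessary. Since $\mathfrak p$ is odd, a quadratic character of $G_K$ or $G_{K'}$ ramifies at the prime in question exactly when it is $-1$ on the chosen element.

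**Lemma 9.** *Let $F/K'$ be a finite Galois 2-extension, unramified outside $\Sigma$ and a set $\mathcal P$ of primes of $K$ disjoint from $\Sigma$. Then $\mathrm{Gal}(F/K')$ is generated by the $\gamma_b$ and the $\tau_{\mathfrak p,a}$ with $\mathfrak p\in\mathcal P$.*

*Proof.* Otherwise these elements lie in a subgroup of index 2. Its fixed field is fixed by the $\tau_{\mathfrak p,a}$, hence is unramified outside $\Sigma$. This contradicts the choice of the $\gamma_b$. □

For each $\chi$ with $r_\chi>0$, fix $P_\chi\in A_\chi$ of height $h_\chi$. For each $n\ge1$ fix $U_{\chi,n}\in A(\bar K)$ with $2^{n-1}U_{\chi,n}=P_\chi$, and put
$$c_{\chi,n}(\sigma)=\chi(\sigma)\,\sigma U_{\chi,n}-U_{\chi,n}\ \in A[2^{n-1}].$$
By good reduction, $K(A[2^{n-1}],U_{\chi,n})/K$ is unramified outside $\Sigma$ and $\mathfrak d(\chi)$.

**Definition 10.** Suppose $\mathfrak d(\chi)=\mathfrak q\,\mathfrak p_1\cdots\mathfrak p_n$ with the $\mathfrak p_i$ prime. The *type* of $\chi$ for this factorization is the list of

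- the values $\chi(\gamma_b)$ and $c_{\chi,n}(\gamma_b)$, indexed by $b$,
- the values $c_{\chi,n}(\tau_{\mathfrak p,a})$ for $\mathfrak p\mid\mathfrak q$, indexed by $(\mathfrak p,a)$,
- the values $c_{\chi,n}(\tau_{\mathfrak p_i,a})$, indexed by $(i,a)$.

For fixed $n$ and $\mathfrak q$, if $\mathfrak q$ has $\nu$ prime factors, the number of types is at most
$$2^t\,4^{gn(t+\kappa\nu+\kappa n)}.\tag{2}$$

**Proposition 11.** *Let $n\ge1$, and let $\mathfrak p_{i,e}$ ($1\le i\le n$, $e\in\{0,1\}$) be $2n$ distinct primes not dividing $\mathfrak q$. Suppose that for each $\epsilon\in\{0,1\}^n$ there is a character $\chi_\epsilon$ of positive rank with*
$$\mathfrak d(\chi_\epsilon)=\mathfrak q\,\mathfrak p_{1,\epsilon_1}\cdots\mathfrak p_{n,\epsilon_n},$$
*and that all the $\chi_\epsilon$ have the same type. Then*
$$\max_\epsilon h_{\chi_\epsilon}\ge2^{n-2}(c_1\log N\mathfrak q-c_2).$$

*Proof.* Write $U_\epsilon=U_{\chi_\epsilon,n}$ and $c_\epsilon=c_{\chi_\epsilon,n}$. Let $F$ be generated over $K'$ by $A[2^{n-1}]$ and all the $U_\epsilon$. It is Galois over $K'$. Adjoining in turn $A[2^{n-1}]$, the $P_{\chi_\epsilon}$, and the $U_\epsilon$ shows that its degree is a power of 2. By Lemma 9, $\mathrm{Gal}(F/K')$ is generated by the $\gamma_b$, the $\tau_{\mathfrak p,a}$ with $\mathfrak p\mid\mathfrak q$, and the $\tau_{\mathfrak p_{i,e},a}$.

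For each generator $\sigma$, the pair $(\chi_\epsilon(\sigma),c_\epsilon(\sigma))$ depends on at most one coordinate of $\epsilon$. Indeed, it is constant for generators of the first two kinds. For $\sigma=\tau_{\mathfrak p_{i,e},a}$ it is $(1,O)$ when $\epsilon_i\ne e$. When $\epsilon_i=e$ it is $(-1,z)$, where $z$ is the $(i,a)$ entry of the common type.

For $s\in\{\pm1\}^n$ write $s^\epsilon=\prod_is_i^{\epsilon_i}$, and put
$$V_s=\sum_\epsilon s^\epsilon U_\epsilon.$$
For a generator $\sigma$ we can write $\chi_\epsilon(\sigma)=\eta u^\epsilon$, with $\eta=\pm1$ and $u\in\{\pm1\}^n$ independent of $\epsilon$. Then
$$\sigma V_s=\eta V_{su}+\eta\sum_\epsilon(su)^\epsilon c_\epsilon(\sigma).$$
In the last sum, first sum over $n-1$ coordinates on which $c_\epsilon(\sigma)$ does not depend. This produces a factor $\prod_l(1+s_lu_l)$, which is $0$ or $2^{n-1}$ and so kills $A[2^{n-1}]$. Therefore
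$$\sigma V_s=\eta V_{su}.\tag{3}$$

Let $M$ be the field generated over $K'$ by all the $V_s$, and let $V=V_{(1,\dots,1)}$. By (3), $M/K'$ is Galois, and the generators act on it as commuting automorphisms of order at most 2. Tame inertia is cyclic, so the ramification indices of $M/K$ above $\mathfrak q$ are at most 2. For $\mathfrak p\mid\mathfrak q$, (3) gives $\tau_{\mathfrak p,a}V=-V$. Since $M/K'$ is abelian, the inertia group of every prime of $M$ above $\mathfrak p$ contains the restriction of some $\tau_{\mathfrak p,a}$. Hence $2V$ reduces to $O$ at every such prime.

The characters $\chi_\epsilon$ are distinct and the height pairing is Galois invariant, so the points $P_{\chi_\epsilon}$ are mutually orthogonal. Thus
$$0<\hat h(V)=4^{1-n}\sum_\epsilon h_{\chi_\epsilon}\le2^{2-n}\max_\epsilon h_{\chi_\epsilon}.$$
Now apply Lemma 7. □

## 4. Summing over the twists

The next lemma is a weighted form of a theorem of Erdős [2]. A *box* is a product of sets with two elements each.

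**Lemma 12.** *Let $\delta>0$, and let $\Omega_1,\dots,\Omega_n$ be finite sets with measures of total mass at most 1. Suppose each point of $\Omega_i$ has mass at most $(\delta/2)^{2^{i-1}}$. Then every $B\subset\prod\Omega_i$ of product measure at least $\delta$ contains a box.*

*Proof.* The case $n=1$ is clear. Let $n>1$, write $\mu$ for all the measures, and let $B_a\subset\Omega_2\times\dots\times\Omega_n$ be the slice over $a\in\Omega_1$. By the Cauchy–Schwarz inequality,
$$\sum_{a,b}\mu(a)\mu(b)\mu(B_a\cap B_b)\ge\mu(B)^2.$$
The terms with $a=b$ contribute at most $\delta\mu(B)/2$. So some $a\ne b$ satisfy $\mu(B_a\cap B_b)\ge\delta'=\delta^2/2$. Since $\delta'/2=(\delta/2)^2$, induction applies to $B_a\cap B_b$. □

**Theorem 13.** *If $\theta>0$ and $(k,m)$ is $\theta$-admissible, then $Z(\theta,k,m)$ converges.*

*Proof.* There are $O(X)$ characters with $N(\chi)\le X$, which settles the case $k>1$.

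For $k=1$, let $Y$ be large and put $\ell=\log Y$ and $z=2^{-\theta}$. Let $\mathcal X$ be the set of $\chi$ with $r_\chi>0$ and $e^{Y/2}<N(\chi)\le e^Y$. We will show that
$$\sum_{\chi\in\mathcal X}\frac1{N(\chi)h_\chi^\theta}\ll\ell^{3\theta+5}\,Y^{z-\theta}.\tag{4}$$
Multiplying by $Y^m$ and letting $Y$ run through the powers of 2 then proves the theorem. We use (1) and the Mertens estimate $\sum_{N\mathfrak p\le y}1/N\mathfrak p=\log\log y+O(1)$ throughout.

The $\chi$ for which $\mathfrak d(\chi)$ has more than $\ell^2$ prime factors contribute
$$\ll2^{-\ell^2}\prod_{N\mathfrak p\le e^Y}\Big(1+\frac2{N\mathfrak p}\Big)\ll2^{-\ell^2}Y^2.$$
This is negligible, so we remove them from $\mathcal X$.

Put $y_i=\exp(2^i\ell^5)$ for $i\ge1$. For $\chi\in\mathcal X$, choose a prime factor $\mathfrak p^*$ of $\mathfrak d(\chi)$ of largest norm. Let $n=n(\chi)\ge0$ be the largest integer for which there is a factorization
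$$\mathfrak d(\chi)=\mathfrak q\,\mathfrak p_1\cdots\mathfrak p_n,\qquad\mathfrak p^*\mid\mathfrak q,\qquad \mathfrak p_i\text{ prime},\qquad N\mathfrak p_i>y_i,$$
and fix one such factorization. Then
$$\log N\mathfrak q\ge\log N\mathfrak p^*\gg Y/\ell^2.\tag{5}$$
Call $\chi$ *exceptional* if $h_\chi<2^{n(\chi)}Y/\ell^3$. By Corollary 8, an exceptional $\chi$ has $n(\chi)\ge1$.

We first bound the exceptional contribution. Fix $n$, $\mathfrak q$ and a type, and let $B$ be the set of tuples $(\mathfrak p_1,\dots,\mathfrak p_n)$ coming from exceptional characters with these data. Suppose $B$ contained a box. Its $2n$ primes would be distinct and prime to $\mathfrak q$, because any two from different coordinates occur together in a squarefree ideal $\mathfrak d(\chi)$. Proposition 11 and (5) would then give an exceptional character with $h_\chi\gg2^nY/\ell^2$, which is impossible for large $Y$.

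So $B$ contains no box. Let $W=\sum_{N\mathfrak p\le e^Y}1/N\mathfrak p=\ell+O(1)$. Let $\Omega_i$ be the set of primes with $y_i<N\mathfrak p\le e^Y$, giving $\mathfrak p$ the mass $1/(W\,N\mathfrak p)$. Lemma 12 with $\delta=2e^{-2\ell^5}$ yields
$$\sum_B\frac1{N(\mathfrak p_1\cdots\mathfrak p_n)}\le2W^ne^{-2\ell^5}.$$
Here $n\le\ell^2$, there are $e^{O(\ell^4)}$ types by (2), and $\sum_{N\mathfrak q\le e^Y}1/N\mathfrak q\ll Y$. The exceptional characters therefore contribute $O(e^{-\ell^5})$ to (4), which is again negligible.

The remaining characters contribute at most
$$\Big(\frac{\ell^3}Y\Big)^\theta\sum_{\chi\in\mathcal X}\frac{z^{n(\chi)}}{N(\chi)}.\tag{6}$$
Let $\nu_u(\chi)$ be the number of prime factors of $\mathfrak d(\chi)$ of norm greater than $y_u$. List the prime factors other than $\mathfrak p^*$ as $\mathfrak r_1,\mathfrak r_2,\dots$, in order of nonincreasing norm. Since $n=n(\chi)$ is maximal, the choice $\mathfrak p_i=\mathfrak r_{n+2-i}$ for $1\le i\le n+1$ is not allowed. So for some $u$ with $1\le u\le n+1$, the prime $\mathfrak r_{n+2-u}$ either does not exist or has norm at most $y_u$. For this $u$ we have $\nu_u(\chi)\le n+2-u$. Consequently
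$$z^{n(\chi)}\le z^{-2}\sum_{u\ge1}z^{u+\nu_u(\chi)}.$$
Moreover
$$\sum_{\chi\in\mathcal X}\frac{z^{\nu_u(\chi)}}{N(\chi)}\ll\exp\Big(\sum_{N\mathfrak p\le y_u}\frac{1-z}{N\mathfrak p}+\sum_{N\mathfrak p\le e^Y}\frac z{N\mathfrak p}\Big)\ll(2^u\ell^5)^{1-z}\,Y^z.$$
Since $1-z\le\theta\log2<\theta$, the series $\sum_uz^u2^{u(1-z)}$ converges. Hence the sum in (6) is $O(\ell^5Y^z)$, and (4) follows. □

*Proof of Theorem 1.* Proposition 6 and Theorem 13 give (b) ⇒ (a) ⇒ (c). Each of (c) and (d) implies (b). If $j>j_0$, then $(1,0)$ is $j$-admissible, so (c) implies (d). If $j\le1/2$, then (a) says that every twist has rank zero. In that case $\Psi$ is finite and (d) holds. □

*Proof of Theorem 3.* Let $n_\chi(T)$ be the number of $P\in A_\chi$ with $0<\hat h(P)\le T$. Put $a_\chi=\beta_r\#(A_\chi)_{\rm tors}\mathrm{Reg}_\chi^{-1/2}$ if $r_\chi=r$, and $a_\chi=0$ otherwise. Suppose $r_\chi>0$. By Lemma 5(ii), $a_\chi\ll h_\chi^{-r/2}\ll h_\chi^{-\theta}$, and
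$$n_\chi(T)-a_\chi T^{r/2}\ll\begin{cases}(T/h_\chi)^{(r-1)/2}&\text{if }T\ge h_\chi,\\ (T/h_\chi)^{r/2}&\text{if }T<h_\chi.\end{cases}$$
Both bounds are at most $(T/h_\chi)^\theta$. By Theorem 13, $Z(\theta,k,0)$ is finite. Hence $0<c<\infty$ and
$$\frac12\sum_\chi\frac{n_\chi(T)}{N(\chi)^k}=c\,T^{r/2}+O(T^\theta).$$
Up to $O(1)$ from torsion points, the sum in the theorem lies between the values of the left side at $T-C$ and $T+C$, for a constant $C$. These shifts change the main term by $O(T^{r/2-1})$. □

## 5. Relating $R_E$ and $Q_E$ to twists of $E$

The next proof uses the pencil of cubics studied by Kuwata and Wang [5] and the height argument of Dem'janenko and Manin (see [12, §5.2]).

**Proposition 14.** *Every elliptic curve $E$ over $K$ has a quadratic twist of rank at least 2.*

*Proof.* Let $C_\lambda$ be the projective cubic $f(x_2)=\lambda f(x_1)$. This pencil has nine distinct base points, at which every member is smooth. By Bertini's theorem, all but finitely many $C_\lambda$ are smooth. Let $\mathcal U$ be the open set of points $p=(x_1,x_2)$ with $f(x_1)f(x_2)\ne0$ that lie on a smooth $C_\lambda$. Let $\xi(p)\in\mathrm{Jac}(C_\lambda)$ be the class of $3p$ minus a line section.

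By Merel's theorem [8], one positive integer $e$ kills the $K$-rational torsion of all elliptic curves over $K$. The closed subset of $\mathcal U$ where $e\,\xi(p)=0$ meets each $C_\lambda$ in a finite set, so it is not dense. On the other hand, the points $(x(P),x(nP))$ with $n\ge1$ and $x(P)\in K$ are Zariski dense in the plane. At such a point of $\mathcal U$, $\lambda$ is the square of $y(nP)/y(P)\in K$. We thus obtain $b\in K^\times$ such that $C=C_{b^2}$ is smooth and has a $K$-point $p$ with $\xi(p)$ of infinite order. Hence $C(K)$ is infinite.

Let $\tilde C$ be the smooth double cover of $C$ given by $y^2=f(x_1)$. It is geometrically irreducible, since $f(x_1)$ has simple zeros at the base points. The maps $\pi_1=(x_1,y)$ and $\pi_2=(x_2,by)$ from $\tilde C$ to $E$ pull $dx/y$ back to $dx_1/y$ and $dx_2/(by)$. These are linearly independent because $C$ is not a line. Thus $\deg(n_1\pi_1+n_2\pi_2)$ is a positive definite quadratic form in $(n_1,n_2)$.

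Let $h_{\tilde C}$ be a height attached to a divisor of degree one. As $h_{\tilde C}(p)\to\infty$,
$$\hat h\big(n_1\pi_1(p)+n_2\pi_2(p)\big)/h_{\tilde C}(p)\longrightarrow2\deg(n_1\pi_1+n_2\pi_2).$$
So the Gram matrix of $\pi_1(p),\pi_2(p)$ is nonsingular once $h_{\tilde C}(p)$ is large. By Northcott's theorem we can choose such a $p$ above $C(K)$. Then $\pi_1(p)$ and $\pi_2(p)$ are independent points of $E_\chi$, where $\chi$ corresponds to $K(\sqrt{f(x_1)})$. □

Let $\mathfrak s(x)$ be the squarefree part of the ideal $\mathfrak F(x)$. Its odd prime factors are the odd primes ramified in $K(\sqrt{f(x)})$, so $N\mathfrak s(x)\asymp N(x)$. Also
$$\frac{N\mathfrak F(x)}{H(x)^4}=\prod_{\sigma:K\to\mathbf C}\frac{|\sigma(f(x))|}{(1+|\sigma x|^2)^2}.\tag{7}$$
Each factor extends to a continuous function on $\mathbf P^1(\mathbf C)$ that vanishes only at the images of the 2-torsion points. Put $d=[K:\mathbf Q]$.

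**Proposition 15.** *If $k>1/2$, then $Q_E(j,k,m)\ll R_E(j,k,m)\ll S_E(j,k,m)$.*

*Proof.* For $y,z\ge1$ we have
$$w(yz)\ll w(y)\,L(z)^{|m|}z^{-k}.\tag{8}$$
The ideals $\mathfrak F(x)/\mathfrak t^2$ have the form $\mathfrak s(x)\mathfrak n^2$ with distinct integral ideals $\mathfrak n$. Summing (8) over $\mathfrak n$ gives $R_E\ll S_E$.

The lattice $\mathcal L=\mathcal L(x,\mathfrak t)$ has index $N\mathfrak t^2$ in $\mathcal O_K^2$, and $H_{\mathcal L}(x)=H(x)$. By Minkowski's theorem it contains a nonzero $\omega$ with all $\|\sigma\omega\|\ll N\mathfrak t^{1/d}$, and then $H_{\mathcal L}(K\omega)\ll N\mathfrak t$. A minimal pair therefore has $H(x)\ll N\mathfrak t$, so $h(x)\ll L(N\mathfrak t)$. By (7), $N\mathfrak F(x)\ll H(x)^4$. Together with (8), this bounds each term of $Q_E$ by a constant times the corresponding term of $R_E$. □

**Proposition 16.** *If $r_\chi\ge2j>0$ for some $\chi$, then $R_E(j,k,m)$ and $Q_E(j,k,m)$ diverge for all real $k,m$.*

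*Proof.* Here constants may depend on $\chi$. Extend each of the $d$ complex embeddings of $K$ to $\bar K$, and put a translation invariant metric on each resulting complex torus. Choose $\rho>0$ so that $P_\chi,2P_\chi,\dots,dP_\chi$ have distance at least $2\rho$ from $E[2]$ in every embedding. Call $P\in E_\chi$ *remote* if it has distance at least $\rho$ from $E[2]$ in every embedding.

For any $P\in E_\chi$, each embedding rules out at most one of $P,P+P_\chi,\dots,P+dP_\chi$, so one of these points is remote. It follows from Lemma 5(i) that $\sum h(x(P))^{-j}$, taken over the remote points, diverges.

Let $x=x(P)$ with $P$ remote, and write $\mathfrak F(x)=\mathfrak s(x)\mathfrak t^2$. Then $N\mathfrak s(x)\asymp1$, and (7) gives $H(x)^4\asymp N\mathfrak t^2$. So $(x,\mathfrak t)$ contributes $\gg h(x)^{-j}$ to $R_E$, and also to $Q_E$ if it is minimal.

The determinant of any two vectors of $\mathcal L=\mathcal L(x,\mathfrak t)$ lies in $\mathfrak t^2$. By Hadamard's inequality, every line $x'\ne x$ therefore satisfies
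$$H_{\mathcal L}(x')\ge N\mathfrak t^2/H(x)\gg H(x)^3.$$
Thus $(x,\mathfrak t)$ is minimal for all but finitely many of these $x$, and both series diverge. □

*Proof of Theorem 2.* Conditions (a), (b), (c) are equivalent by Theorem 1 and Propositions 15 and 16, and (d) implies (b). If (a) holds, Proposition 14 forces $j>1$. Then $j-2^{-j}>1/2$, so (c) implies (d). □

## 6. Additional remarks

**Remark 17.** Theorem 13 makes no assumption on ranks. Hence, for $j$-admissible $(k,m)$, the part of $S_A(j,k,m)$ coming from twists of rank less than $2j$ converges unconditionally.

**Remark 18.** By Proposition 14, Theorem 3 applies for all $k\ge1$ to every elliptic curve whose twists have bounded rank. One may take $\theta=(r-1)/2$ if $r\ge3$, and $\theta=2/3$ if $r=2$.

**Remark 19.** We have not proved that (a) implies (d) in Theorem 1 for every $j$. The case left open is $k=1$ and $1/2<j\le j_0$, when $g\ge2$ and the largest rank of a twist is exactly 1. Every bound on the rank can still be tested at $k=1$, since $r_\chi\le r$ for all $\chi$ if and only if $S_A((r+1)/2,1,0)$ converges.

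**Remark 20.** For $E$ over $\mathbf Q$, the series $S_E(j,k,m)$ diverges whenever $k<1/2$, because $N(x)\ll H(x)^4$ and there are $\gg B^2$ rational numbers with $H(x)\le B$. One would like Theorem 2 for all $k>1/2$. Our results go past $k=1$ only by a power of the logarithm, and give no fixed $k<1$. Convergence of $S_E(j,k,0)$ for one such $k$ would imply that only $O(X^{k+j\delta})$ characters have $N(\chi)\le X$ and $h_\chi\le X^\delta$. For small $\delta$, this would be a weak form of the conjecture of Le Boudec [6] that non-torsion points on almost all twists have height greater than $N(\chi)^{1/2-\varepsilon}$.
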